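\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exs}[thm]{Examples}
\newtheorem{prob}[thm]{Problem}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}\newcommand{\fa}{\mathfrak a}\newcommand{\fc}{\mathfrak c}
\newcommand{\fh}{\mathfrak h}\newcommand{\fk}{\mathfrak k}\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}\newcommand{\fs}{\mathfrak s}\newcommand{\ft}{\mathfrak t}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cD}{\mathcal D}
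\newcommand{\cE}{\mathcal E}\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}\newcommand{\cS}{\mathcal S}
\newcommand{\sH}{\mathsf H}\newcommand{\sK}{\mathsf K}\newcommand{\sV}{\mathtt V}
\newcommand{\dU}{\mathtt dU}\newcommand{\eps}{\varepsilon}\renewcommand{\phi}{\varphi}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}\newcommand{\nin}{\noindent}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Inn}{Inn}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\conv}{conv}\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Exp}{Exp}\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\PSL}{PSL}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{From nets of real subspaces to causal symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
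\maketitle

\begin{abstract}
Nets of real subspaces with the Reeh--Schlieder and the Bisognano--Wichmann property have been constructed on several classes of causal homogeneous spaces. We show that, conversely, the net determines a causal geometry. For semisimple groups and Poincar\'e groups, every such net on $M=G/L$ defines an invariant field of convex cones, not containing zero, for which the modular flow is future directed on the wedge region. In particular, an irreducible symmetric space carrying a net is causal. Our main result concerns simple centerfree groups, reductive subgroups $L$, and representations of neither positive nor negative energy. It asserts that $M$ carries a net if and only if it fibers equivariantly over the non-compactly causal symmetric space associated to the generator of the modular group. For arbitrary $L$, we show that a net for one such representation yields nets for all antiunitary representations.
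\end{abstract}

\tableofcontents

\section{Introduction}

Modular theory makes it possible to localize the vectors of a unitary representation in regions of a manifold. Starting from the work of Brunetti, Guido and Longo \cite{BGL02}, this idea has grown into a version of Algebraic Quantum Field Theory (AQFT) in which spacetime is replaced by a homogeneous space $M=G/L$ of a connected Lie group; see \cite{Ne25} for a survey. The constructions of this theory take a causal structure on $M$ as an input, and most of them live on causal symmetric spaces. The purpose of this article is to derive this geometry from the axioms.

Let $(U,\cH)$ be a unitary representation of $G$ with discrete kernel, and let $0\ne h\in\g$. A closed real subspace $\sV\subseteq\cH$ is {\it cyclic} if $\sV+i\sV$ is dense, and {\it standard} if also $\sV\cap i\sV=\{0\}$. In the latter case the map $v+iw\mapsto v-iw$ on $\sV+i\sV$ has a polar decomposition $J_\sV\Delta_\sV^{1/2}$. By an {\it $h$-net for $U$ on $M$} we mean a family of closed real subspaces $\sH(\cO)\subseteq \cH$, indexed by the open subsets of $M$, with the following properties:
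\begin{itemize}
\item[(Iso)] $\sH(\cO_1)\subseteq\sH(\cO_2)$ for $\cO_1\subseteq\cO_2$.
\item[(Cov)] $U(g)\sH(\cO)=\sH(g\cO)$ for $g\in G$.
\item[(RS)] (Reeh--Schlieder) $\sH(\cO)$ is cyclic for $\cO\neq\emptyset$.
\item[(BW)] (Bisognano--Wichmann) For some non-empty open $\exp(\R h)$-invariant subset $W\subseteq M$, the {\it wedge region}, $\sV:=\sH(W)$ is standard with $\Delta_\sV=e^{2\pi i\,\partial U(h)}$.
\end{itemize}
A net of von Neumann algebras $\mathcal M(\cO)$ with an invariant vacuum vector $\Omega$ and the corresponding properties defines an $h$-net by $\sH(\cO)=\overline{\mathcal M(\cO)_{\rm sa}\Omega}$. All necessary conditions below therefore apply to nets of operator algebras as well. We assume neither locality nor additivity.

By a theorem of Morinelli and Neeb \cite{MN24}, the element $h$ is central or an {\it Euler element}, which means that $\ad h\neq0$ defines a grading $\g=\g_1(h)\oplus\g_0(h)\oplus\g_{-1}(h)$. An Euler element of a simple Lie algebra determines a non-compactly causal (ncc) symmetric space
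\[ M_h=\Inn(\g)/H \]
(Subsection~\ref{subsec:euler}); for $\g=\mathfrak{so}_{1,d}(\R)$ this is de Sitter space. Neeb and \'Olafsson \cite{NO22} proposed to find wedge regions in a space with a cone field $(V_+(m))_{m\in M}$ by means of the {\it positivity domain}
\[ W_M^+(h)=\{m\in M\colon X_h^M(m)\in V_+(m)\},\qquad X_h^M(m)=\frac{d}{dt}\Big|_{t=0}\exp(th).m, \]
and related it to analytic continuation in ncc spaces. Frahm, Neeb and \'Olafsson \cite{FNO23} then constructed $h$-nets on $M_h$ with this wedge region.

This leaves open which structure $M$ has to have in order to carry a net, and where $W$ can lie. These are the questions (Q2) and (Q3) in the introduction of \cite{Ne25}, where causal structures and positivity domains are put forward as the natural candidates. To state our answers, let
\[ C_U:=\{x\in\g\colon -i\,\partial U(x)\geq0\} \]
be the positive cone of $U$. For simple $\g$ and non-trivial $U$ we have $C_U=\{0\}$, unless $\g$ is hermitian and $U$ has positive or negative energy (cf.\ \cite{Vi80}). We call a subgroup of $G$ {\it reductive} if its adjoint representation on $\g$ is completely reducible. It need not be connected or algebraic.

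\begin{itemize}
\item {\bf Nets define cone fields} (Theorem~\ref{thm:causal}). Suppose that $h\in[\g_1(h),\g_{-1}(h)]$. This always holds in semisimple Lie algebras, and it holds for the boosts in Poincar\'e algebras of spacetime dimension at least $3$. Then every $h$-net on $M$ defines a $G$-invariant field of relatively open convex cones $V_+(m)\not\ni0$ with $W\subseteq W_M^+(h)$. In particular, irreducible semisimple symmetric spaces carrying a net are causal (Corollary~\ref{cor:causal}).

\item {\bf The ncc spaces are universal} (Theorem~\ref{thm:main}). Let $G$ be simple and centerfree, $h$ an Euler element, $L$ a closed reductive subgroup, and $U$ an antiunitary representation (Subsection~\ref{subsec:euler}) with $C_U=\{0\}$. Our main result is the equivalence
\begin{equation}\label{eq:main}
 G/L \text{ carries an $h$-net for } U\quad\Longleftrightarrow\quad L\text{ is conjugate to a subgroup of }H.
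\end{equation}
The right hand side means that $G/L$ fibers equivariantly over $M_h$. This condition is necessary for all connected simple groups, whatever their center.

\item {\bf Localization does not depend on the representation} (Theorem~\ref{thm:indep}). Let $G$ be simple and centerfree and $A\subseteq G$ any subset. If $\bigcap_{g\in A}U(g)\sV$ is cyclic for one antiunitary representation with $C_U=\{0\}$, then it is cyclic for all antiunitary representations. The same holds for the existence of nets on an arbitrary homogeneous space.
\end{itemize}
The hypothesis $C_U=\{0\}$ in \eqref{eq:main} cannot be dropped (Examples~\ref{ex:main}). We do not know if \eqref{eq:main} holds for non-reductive $L$.

\medskip
The article is organized as follows. Section~\ref{sec:2} states the results on nets and Euler elements that we take from the literature. In Section~\ref{sec:3} we construct the cone field. The tool is a version for standard subspaces of the Roepstorff--Araki--Sewell correlation inequality for KMS states (\cite[\S5.3.1]{BR97}).

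The proof of \eqref{eq:main} occupies Sections~\ref{sec:4} to~\ref{sec:6}. In \cite{FNO23}, and axiomatically in \cite{BN25}, nets are built from complex crown domains such as those of \cite{AG90}. We go in the opposite direction and build a crown from a net. Section~\ref{sec:4} shows that domains of holomorphy of orbit maps define geodesically convex subsets of the symmetric space $G\backslash G_\C$. The closest earlier results concern right $K_\C$-invariant domains, namely Kr\"otz's determination of the domains of holomorphy of $K$-finite vectors \cite{Kr08}, which also rests on a reduction to $\mathfrak{sl}_2(\R)$, and the univalence theorems of Geatti and Iannuzzi \cite{GI08}. In Section~\ref{sec:5} we prove a fixed point theorem for the symmetries of these domains. It is modeled on the theorems of Cartan and Karpelevich--Mostow, with the plurisubharmonicity of the boundary distance in the role of non-positive curvature. Section~\ref{sec:6} applies it to the crown of a net.

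Section~\ref{sec:7} compares different representations by means of an algebra of matrix coefficients. That invariant function algebras are governed by invariant cones is known from Gichev's work on compact groups \cite{Gi06}. Some open problems are listed in Section~\ref{sec:8}. Two appendices contain estimates for analytic vectors and the facts from complex analysis that we use.

\medskip
\nin{\bf Notation:}
\begin{itemize}
\item Hilbert spaces are separable, and scalar products are linear in the second argument.
\item $\partial U(x)$ is the skew-adjoint generator of $U(\exp tx)$, and $\dU$ is the representation of $\g_\C$ on the space $\cH^\infty$ of smooth vectors. For $0\ne w\in\cH^\infty$ we define $\mu_w\in\g^*$ by
\[ \mu_w(x):=\|w\|^{-2}\la w,-2\pi i\,\dU(x)w\ra. \]
\item $\g_\lambda(x)=\ker(\ad x-\lambda\mathbf 1)$. An element $x\in\g$ is {\it hyperbolic} ({\it elliptic}) if $\ad x$ is semisimple with real (imaginary) spectrum.
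\item For an Euler element $h$, we write $\tau_h=e^{\pi i\ad h}$ for the associated involution of $\g$, and also for the corresponding involution of $G$ when it exists.
\item $\cS_\pi=\{\zeta\in\C\colon0<\Im\zeta<\pi\}$.
\end{itemize}

\section{Nets and Euler elements}\label{sec:2}

This section contains the known results on which we rely.

\subsection{Standard subspaces}

Let $\sV$ be standard with $\Delta_\sV=e^{2\pi i\,\partial U(h)}$. We use two basic facts (\cite[Prop.~2.1]{NOO21}, \cite{Lo08}).
\begin{itemize}
\item[(S1)] A vector $v$ lies in $\sV$ if and only if $t\mapsto U(\exp th)v$ extends to a continuous map $f$ on $\overline{\cS_\pi}$, holomorphic on $\cS_\pi$, with $f(\pi i)=J_\sV v$. In this case $f(\zeta)=e^{\zeta\partial U(h)}v$, $\|f(\zeta)\|\le\|v\|$ and $f(\pi i+\bar\zeta)=J_\sV f(\zeta)$.
\item[(S2)] A cyclic closed real subspace of $\sV$ which is invariant under $U(\exp\R h)$ equals $\sV$.
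\end{itemize}

\begin{thm}[Euler Element Theorem, {\cite[Thm.~3.1]{MN24}}]\label{thm:euler}
Suppose that $\ker U$ is discrete and that $\bigcap_{g\in N}U(g)\sV$ is cyclic for some $e$-neighborhood $N\subseteq G$. Then $h$ is central or an Euler element, and $J_\sV U(\exp x)J_\sV=U(\exp\tau_hx)$ for $x\in\g$.
\end{thm}

This applies to every $h$-net, because $\sH(\cO)\subseteq U(g)\sV$ for $\cO\subseteq gW$.

\subsection{The ncc space of an Euler element}\label{subsec:euler}

Let $\g$ be simple and $h\in\g$ an Euler element. Choose a Cartan involution $\theta$ with $\theta(h)=-h$, and put $K:=\Inn(\g)^\theta$,
\[ \fh_\fp:=\g^{-\theta}\cap\g^{-\tau_h},\qquad H:=K^he^{\ad\fh_\fp},\qquad M_h:=\Inn(\g)/H, \]
where $K^h$ is the stabilizer of $h$ in $K$. Then $M_h$ is an ncc symmetric space for the involution $\tau_h\theta$ (\cite{MNO23}). We need the following facts.
\begin{itemize}
\item[(E1)] An automorphism of $\g$ commuting with $\tau_h$ maps $h$ to $\pm h$. Indeed, it permutes the two inequivalent simple $\g_0(h)$-modules $\g_{\pm1}(h)$ (cf.\ \cite[\S7.2]{NO22}).
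\item[(E2)] In the simply connected group with Lie algebra $\g_\C$, the central element $\exp(2\pi ih)$ is non-trivial, because minuscule coweights do not lie in the coroot lattice (\cite[Ch.~VIII, \S7.3]{Bou75}).
\item[(E3)] All pairs $(h',\theta')$, consisting of $h'\in\Inn(\g)h$ and a Cartan involution with $\theta'(h')=-h'$, are conjugate under $\Inn(\g)$. This holds because Cartan involutions are conjugate, and conjugate elements of $\g^{-\theta}$ are conjugate under $K$.
\end{itemize}

For $G=\Inn(\g)$, an {\it antiunitary representation} is a unitary representation $U$ of $G$, together with an antiunitary involution $J$ satisfying $JU(g)J=U(\tau_h(g))$. It defines the standard subspace $\sV(U):=\Fix(Je^{\pi i\,\partial U(h)})$.

\begin{thm}[\cite{FNO23}; {\cite[\S4.2]{MN24}} for reducible $U$]\label{thm:fno}
For every non-trivial antiunitary representation $U$ of $\Inn(\g)$, the space $M_h$ carries an $h$-net with $\sH(W)=\sV(U)$.
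\end{thm}

\begin{rem}\label{rem:pull}
Nets can be pulled back along an equivariant map $p\colon M\to M'$ of homogeneous spaces. If $\sH$ is an $h$-net on $M'$ with wedge region $W$, then $\cO\mapsto\sH(p(\cO))$ is an $h$-net on $M$ with wedge region $p^{-1}(W)$.
\end{rem}

\section{The cone field of a net}\label{sec:3}

In this section $G$ is any connected Lie group and $\sH$ is an $h$-net on $M=G/L$. We assume that
\begin{equation}\label{eq:ass}
h\in[\g_1(h),\g_{-1}(h)],
\end{equation}
so that $h$ is an Euler element contained in the ideal $\fn:=\g_1(h)+[\g_1(h),\g_{-1}(h)]+\g_{-1}(h)$. We show that the modular flows of all wedge regions containing a given point move this point to the same side of a hyperplane.

\subsection{A correlation inequality}

\begin{lem}\label{lem:open}
The convex hull of an open subset $A$ of the orbit $\Ad(G)h$ is open in $\fn$.
\end{lem}

\begin{proof}
It suffices to show that each point of $A$ is interior to $\conv(A)$, and we may assume that this point is $h$. Let $\mu\in\fn^*$ satisfy $\mu\ge\mu(h)$ on $A$. For small $x\in\g_1(h)$ and $y\in\g_{-1}(h)$, the set $A$ contains
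\[ e^{\ad x}e^{\ad y}h=h-x+y+[x,y]+\tfrac12[x,[x,y]]. \]
Taking $x=0$ or $y=0$ shows that $\mu$ vanishes on $\g_{\pm1}(h)$. Then the bilinear form $\mu([x,y])$ is non-negative near $0$, hence zero. Thus $\mu=0$.
\end{proof}

\begin{lem}\label{lem:smooth}
For $\cO\ne\emptyset$, the space $\sH(\cO)\cap\cH^\infty$ contains a $\dU(\g)$-invariant real subspace $\cD(\cO)$ whose complex span is dense in $\cH$.
\end{lem}

\begin{proof}
Take the real span of the vectors $U(\phi)v$, where $\phi\in C_c^\infty(G,\R)$, $v\in\sH(\cO')$ and $\operatorname{supp}(\phi)\cO'\subseteq\cO$. Density follows from (RS) for a relatively compact $\cO'\subseteq \cO$.
\end{proof}

\begin{lem}\label{lem:corr}
Let $g_1,\dots,g_k\in G$, $h_j:=\Ad(g_j)h$ and $\sK:=\bigcap_j\sH(g_jW)$. Suppose that $w=v_1+iv_2$, with $v_1,v_2\in\sK$, is a non-zero smooth vector, and put $w^\sharp:=v_1-iv_2$. Then
\begin{equation}\label{eq:corr}
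\log\frac{\|w\|^2}{\|w^\sharp\|^2}\le\mu_w(y)\quad\text{for all}\quad y\in\conv\{h_1,\dots,h_k\}.
\end{equation}
Equality for $y=h_j$ implies that $w$ is an eigenvector of $\partial U(h_j)$.
\end{lem}

\begin{proof}
The modular operator of $\sH(g_jW)$ is $\Delta_j=e^{2\pi i\,\partial U(h_j)}$. Jensen's inequality gives
$\|w^\sharp\|^2=\|\Delta_j^{1/2}w\|^2\ge\|w\|^2e^{-\mu_w(h_j)}$,
with equality only for eigenvectors. Now use that $\mu_w$ is linear.
\end{proof}

\subsection{The Causal Structure Theorem}

For $m\in M$ we put
\[ A_m:=\{\Ad(g)h\colon m\in gW\},\qquad V_+(m):=\{t X_x^M(m)\colon t>0,\ x\in\conv(A_m)\}. \]

\begin{thm}[Causal Structure Theorem]\label{thm:causal}
If \eqref{eq:ass} holds, then $(V_+(m))_{m\in M}$ is a $G$-invariant field of non-empty, relatively open convex cones with
\[ 0\notin V_+(m)\quad\text{for }m\in M\qquad\text{and}\qquad W\subseteq W_M^+(h). \]
If $\fn=\g$, in particular if $\g$ is simple, these cones are open.
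\end{thm}

\begin{proof}
By Lemma~\ref{lem:open}, only $0\notin V_+(m)$ needs a proof. Suppose that $x\in\conv(A_m)$ satisfies $X_x^M(m)=0$. Choose $g_1,\dots,g_k$ with $m\in W_0:=\bigcap_jg_jW$, such that $x$ is an interior point of $\Pi:=\conv\{h_1,\dots,h_k\}$ in $\fn$. We use the notation of Lemma~\ref{lem:corr}.

\nin{\bf Step 1:} $x\ne0$. For $0\neq v\in\cD(W_0)$ we have $v^\sharp=v$, so that $\mu_v\ge0$ on $\Pi$. If $x=0$, this forces $\mu_v(h_1)=0$, and the equality case of Lemma~\ref{lem:corr} gives $\partial U(h_1)v=0$. Hence $\partial U(h_1)=0$, which is impossible because $\ker U$ is discrete.

\nin{\bf Step 2:} Choice of constants. Put $B:=-2\pi i\,\partial U(x)\ne0$ and fix $0<\omega_0<\|B\|\le\infty$. Choose $\kappa\in(0,1)$ with $(1\pm\kappa)x\in\Pi$. Then \eqref{eq:corr} yields
\begin{equation}\label{eq:gain}
\log\frac{\|w\|^2}{\|w^\sharp\|^2}\le\mu_w(x)-\kappa|\mu_w(x)|.
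\end{equation}
We shall contradict this by making both $w$ and $w^\sharp$ approximate eigenvectors of $B$. Let
\[ \chi(s):=\frac{\sin s}{s},\quad\delta:=\frac\kappa4,\quad q:=1+\frac\delta2,\quad a:=\chi(\delta/2),\quad b:=\chi(\delta)=\sup_{|s|\ge\delta}|\chi(s)|<a. \]
Choose $C>0$ with $2^{-l-3}\ge e^{-C\omega_0q^l}$ for all $l\ge0$. Then choose $T\ge1/\omega_0$ so large that
\begin{equation}\label{eq:T}
b^{2n-1}\le\delta a^{2n}e^{-(C+2)r}\quad\text{for}\quad r\ge\omega_0,\ n=\lfloor Tr\rfloor.
\end{equation}

\nin{\bf Step 3:} Choice of vectors. As $\exp(\R x)$ fixes $m$, there is an open $\cO\ni m$ with $\exp(2\pi tx)\cO\subseteq W_0$ for $|t|\le T$. Thus $e^{itB}\sH(\cO)\subseteq\sK$ for $|t|\le T$. Some $v_0\in\cD(\cO)$ has a spectral measure for $B$ which is not concentrated on $[-\omega_0,\omega_0]$. Normalizing $\dU(x)^jv_0$ for a large $j$, we obtain a unit vector $v\in\cD(\cO)$ whose spectral measure $\rho$ satisfies $\rho(\{|\lambda|>\omega_0\})\ge1/2$. Hence there is a number $\omega=\pm\omega_0q^l$, $l\geq 0$, with
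\[ \rho(\omega\cdot[1,q])\ge2^{-l-3}\ge e^{-C|\omega|}. \]
Let $n:=\lfloor T|\omega|\rfloor$. The function $\chi^n$ is the Fourier transform of a probability measure $\nu$ on $[-n,n]$. Therefore the smooth vectors
\[ w_\pm:=\chi(B/\omega\mp1)^nv=\int e^{\mp it}e^{itB/\omega}v\,d\nu(t) \]
lie in $\sK+i\sK$, and $w_+^\sharp=w_-$. By construction, $\|w_+\|^2\ge a^{2n}e^{-C|\omega|}$.

\nin{\bf Step 4:} Since $|s|\chi(s)^{2n}\le b^{2n-1}$ for $|s|\ge\delta$, we have
\[ |\mu_{w_\pm}(x)/\omega\mp1|\le\delta+b^{2n-1}\|w_\pm\|^{-2}. \]
By \eqref{eq:T}, the right hand side is at most $2\delta$ as soon as $\|w_\pm\|^2\ge a^{2n}e^{-(C+2)|\omega|}$. This holds for $w_+$. Then \eqref{eq:gain} gives $\|w_-\|^2\ge e^{-2|\omega|}\|w_+\|^2$, so that it also holds for $w_-$. Adding \eqref{eq:gain} for $w_+$ and $w_-$, we arrive at the contradiction
\[ 0\le4\delta|\omega|-2\kappa(1-2\delta)|\omega|=(\kappa^2-\kappa)|\omega|<0.\qedhere \]
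\end{proof}

\begin{cor}\label{cor:causal}
Suppose that $M$ carries an $h$-net, and that either
\begin{itemize}
\item[\rm(a)] \eqref{eq:ass} holds and $L$ acts irreducibly on $T_{eL}(M)$, or
\item[\rm(b)] $M$ is an irreducible semisimple symmetric space.
\end{itemize}
Then $M$ is causal, i.e., it has an invariant field of pointed generating closed convex cones.
\end{cor}

\begin{proof}
The $L$-invariant cone $C:=\overline{V_+(eL)}$ is not a subspace, because $0$ is not in its relative interior. In case (a) it is therefore pointed and generating.

In case (b), condition \eqref{eq:ass} holds, so that we may assume that $\fq=T_{eL}(M)$ is reducible. Then $\fq=\fq_+\oplus\fq_-$ is the sum of two inequivalent, mutually dual simple modules (\cite[Lemma~1.3.4]{HO97}). If $C$ is not pointed and generating, then $(C-C)/(C\cap-C)$ is isomorphic to one of them. So one summand contains a pointed generating invariant cone, and we add its dual cone in the other.
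\end{proof}

\begin{rem}
(a) Let $M$ be an irreducible ncc space which is not of Cayley type. Then $\fq$ is irreducible, and every pointed invariant cone lies in $\pm C^{\rm max}_\fq$ (\cite[\S3.1]{HO97}). Up to time reversal, the wedge region of {\it every} net on $M$ is therefore contained in the positivity domain for $C_\fq^{\rm max}$, as studied in \cite{NO22}.

\nin(b) In Theorem~\ref{thm:causal} one cannot ask for cones with pointed closure. A M\"obius covariant net on the circle (\cite{Lo08}) pulls back to the quotient of $\PSL_2(\R)$ by a unipotent one-parameter group. This group acts on the tangent plane by non-trivial unipotent maps, so that it preserves no pointed generating cone.
\end{rem}

\section{Crowns of a unitary representation}\label{sec:4}

In this section we study the domains to which orbit maps of $U$ extend holomorphically. The results are collected in Theorem~\ref{thm:crown}.

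\nin{\bf Setting:} In Sections~\ref{sec:4} and~\ref{sec:5}, $\g$ is simple and non-compact, $G$ is simply connected, and $C_U=\{0\}$. We write $G_\C$ for the simply connected group with Lie algebra $\g_\C$, $z\mapsto\bar z$ for its conjugation, and $\eta\colon G\to G_\C$ for the canonical map. Then $G_1:=\eta(G)=\{z\colon\bar z=z\}$. The points of the symmetric space $Y:=G_1\backslash G_\C$ are denoted $[z]$. Its geodesics are the curves $s\mapsto[\exp(isx)z]$, $x\in\g$. Given a hermitian norm on $\g_\C$, we put $N_\eps:=\exp\{u\colon|u|<\eps\}$, where $\eps$ is always so small that $\exp$ is a diffeomorphism on this ball.

\subsection{Geodesic convexity}

\begin{defn}
A {\it $U$-domain} is a connected pseudoconvex Riemann domain $\pr\colon D\to G_\C$ with a continuous $G$-action satisfying $\pr(g.p)=\eta(g)\pr(p)$, and with the following property. For each $p\in D$, the values $f(p)$ of the $G$-equivariant holomorphic maps $f\colon D\to\cH$ are dense in $\cH$.
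\end{defn}

For $p\in D$, let $\Omega_p$ be the open star-shaped set of those $x\in\g$ for which the path $\exp(isx)\pr(p)$, $0\le s\le1$, has a lift to $D$ starting in $p$. We denote its endpoint by $\exp(ix).p$. If $f$ is equivariant and holomorphic, then $f(p)$ is an analytic vector, and
\begin{equation}\label{eq:cont}
f(\exp(ix).p)=e^{i\partial U(x)}f(p)\quad\text{for}\quad x\in\Omega_p,
\end{equation}
because $t+is\mapsto U(\exp tx)f(\exp(isx).p)$ is a holomorphic extension of an orbit map. Lemma~\ref{lem:A1} therefore shows that
\begin{equation}\label{eq:width}
|\Re\lambda|<\pi\quad\text{for every eigenvalue $\lambda$ of }\ad x,\ x\in\Omega_p.
\end{equation}
This has two consequences. First, $\sin(\ad x)/\ad x$ is invertible, so that the map $(g,x)\mapsto\eta(g)\exp(ix)$ is a local diffeomorphism on $G\times\Omega_p$ (cf.\ \cite[App.~C]{NO22}). Second,
\begin{equation}\label{eq:noloop}
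x\in\Omega_p\ \text{ and }\ \exp(ix)\in G_1\quad\Longrightarrow\quad x=0.
\end{equation}
Indeed, in this case $\exp(2ix)=e$, so that $\ad x$ is semisimple with spectrum in $\pi\Z$.

We also use the boundary distance $d(p,u)$ from Appendix~\ref{app:B}. It is $G$-invariant in $p$, and $-\log d$ is plurisubharmonic. Hence
\begin{equation}\label{eq:logconv}
s\mapsto-\log d(\exp(isx).p,u)\quad\text{is convex, or identically $-\infty$, on }[0,1].
\end{equation}

\begin{lem}\label{lem:proper}
Let $x_n\in\Omega_p$ and $g_n\in G$ be such that the points $g_n.(\exp(ix_n).p)$ lie in a compact subset of $D$. Then a subsequence of $(x_n)$ converges in $\Omega_p$.
\end{lem}

\begin{proof}
Suppose that $|x_n|\to\infty$ and $y_n:=x_n/|x_n|\to y$ along a subsequence. For $w=f(p)$, \eqref{eq:cont} and the convexity of $s\mapsto\|e^{is\partial U(y_n)}w\|^2$ provide a constant $C$ with $\|e^{is\partial U(y_n)}w\|\le C$ for $0\le s\le|x_n|$. The spectral measures of $w$ for $i\partial U(y_n)$ converge weakly to the one for $i\partial U(y)$, since their Fourier transforms converge. Hence $\|e^{is\partial U(y)}w\|\le C$ for all $s>0$. As these vectors $w$ are dense, we obtain $i\partial U(y)\le0$, contrary to $C_U=\{0\}$.

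So we may assume that $x_n\to x\in\g$. By \eqref{eq:logconv}, there is an $\eps>0$ with $d(\exp(isx_n).p,u)\ge\eps$ for all $n$, $s\in[0,1]$ and $|u|=1$. For $z=\pr(p)$, the set $\exp(isx_n)zN_\eps$ thus lifts through $\exp(isx_n).p$. For large $n$ and all $s\in[0,1]$ it contains $\exp(isx)z$, so that $x\in\Omega_p$.
\end{proof}

\begin{prop}\label{prop:convex}
For a $U$-domain $D$, the map $\pr\colon D\to\pr(D)$ is a covering whose fibers are the orbits of $\ker\eta$. For $p\in D$ and $z=\pr(p)$, the map $\Exp_z\colon\Omega_p\to[\pr(D)]$, $x\mapsto[\exp(ix)z]$, is a diffeomorphism.
\end{prop}

\begin{proof}
The $G$-invariant set $D':=G.(\exp(i\Omega_p).p)$ is open. To see that it is closed, let $q_n=g_n.(\exp(ix_n).p)\to q$. By Lemma~\ref{lem:proper} we may assume that $x_n\to x\in\Omega_p$. In terms of the local right action of $G_\C$ on $D$, which commutes with $G$, we have $q=q_n\exp(u_n)$ with $u_n\to0$. Then $g_n^{-1}.q\to\exp(ix).p\in D'$, so that $q\in D'$. Hence $D'=D$.

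If $q=g.(\exp(ix).p)$ satisfies $\pr(q)=\pr(p)$, then \eqref{eq:noloop} gives $x=0$ and $g\in\ker\eta$. So $\ker\eta$ acts by deck transformations, transitively on each fiber, and $\pr$ is a covering of its image. In particular $[\pr(D)]=G\backslash D$. The local diffeomorphism $\Exp_z$ is proper by Lemma~\ref{lem:proper}, hence a covering. By \eqref{eq:noloop} it has one sheet.
\end{proof}

\subsection{Compactness}

\begin{defn}
A {\it crown} is a subset $\Xi\subseteq G_\C$ which is the union of a non-empty upward directed family of sets $\pr(D)$, where each $D$ is a $U$-domain.
\end{defn}

\begin{thm}\label{thm:crown}
Every crown $\Xi$ has the following properties:
\begin{itemize}
\item[\rm(a)] $\Xi$ is open, connected and pseudoconvex, and $G_1\Xi=\Xi$.
\item[\rm(b)] Any two points of $[\Xi]$ are joined by a unique geodesic in $[\Xi]$, whose initial velocity depends continuously on them. If $\exp(i[0,1]x)z\subseteq\Xi$, then all eigenvalues $\lambda$ of $\ad x$ satisfy $|\Re\lambda|<\pi$.
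\item[\rm(c)] For each $e$-neighborhood $N\subseteq G_\C$, the set $\{[z]\colon zNg\subseteq\Xi\text{ for some }g\in G_\C\}$ is relatively compact in $Y$.
\item[\rm(d)] For each open $e$-neighborhood $N$, the set $Y(N):=\{[z]\colon zN\subseteq\Xi\}$ is compact.
\item[\rm(e)] Every compact subset $\cK\subseteq[\Xi]$ carries a continuous function which is strictly convex along all non-constant geodesics in $\cK$.
\end{itemize}
\end{thm}

\begin{proof}
Each compact subset of $\Xi$ lies in one of the sets $\pr(D)$, and paths and discs in $\pr(D)$ lift to $D$. So (a) and (b) follow from Proposition~\ref{prop:convex}, \eqref{eq:width}, (B1), and the Implicit Function Theorem.

\nin(c) Let $\g=\fk\oplus\fp$ be a Cartan decomposition, $\ft\subseteq\fk$ maximal abelian, and $G_u\subseteq G_\C$ the compact subgroup with Lie algebra $\fk+i\fp$. We may assume that $N=N_\eps$ for a $G_u$-invariant norm. Let $\beta\ne0$ be a weight of $\ft$ on $\fp_\C$, and $u_\beta\in\fp_\C$ a weight vector, so that $[iy,u_\beta]=\beta(y)u_\beta$ for $y\in\ft$. Then $b_\beta:=[u_\beta,\bar u_\beta]\in i\ft$, and the Killing form satisfies
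\[ (b_\beta,iy)=\beta(y)(u_\beta,\bar u_\beta). \]
As it is positive definite on $i\ft$ and on $\fp$, we may normalize $u_\beta$ by $[b_\beta,u_\beta]=2u_\beta$.

Let $zNg\subseteq\Xi$. The polar decomposition $G_\C=G_1\exp(i\ft)G_u$ (\cite[\S7.1]{Sch84}) allows us to assume that $z=\exp(iy)k$ with $y\in\ft$ and $k\in G_u$. Then $\Xi\supseteq(zNz^{-1})zg$ contains the disc
\[ \exp(\zeta u_\beta)zg,\qquad|\zeta|<r:=\eps e^{\beta(y)}/|u_\beta|. \]
Suppose that $r>1$. Then a subdisc of radius $>1$ lifts to a $U$-domain, with center $p$, say. The Taylor series $\sum_n\zeta^n\dU(u_\beta)^nf(p)/n!$ converges on it for every equivariant holomorphic $f$. By Lemma~\ref{lem:A2}, this contradicts $C_U=\{0\}$. Hence $e^{\beta(y)}\le|u_\beta|/\eps$ for all $\beta$. The weights occur in pairs $\pm\beta$, and they span $\ft^*$ because $\fk$ acts faithfully on $\fp$. So $y$ lies in a bounded set.

\nin(d) The set $Y(N)$ is closed because $N$ is open. Now apply (c).

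\nin(e) Choose a $U$-domain $D$ and a compact subset $\tilde\cK\subseteq D$ projecting onto $\cK$. By density and compactness, there are finitely many equivariant holomorphic maps $f_j$ with $\sum_j\|\dU(x)f_j(p)\|^2>0$ for $p\in\tilde\cK$ and $0\ne x\in\g$. By \eqref{eq:cont}, the function $\sum_j\|f_j\|^2$ on $G\backslash D$ has the second derivative $4\sum_j\|\dU(x)f_j\|^2$ along a geodesic with velocity $x$.
\end{proof}

\section{The symmetries of a crown}\label{sec:5}

We fix a crown $\Xi$ and consider the closed subgroup $R$ and the complex Lie algebra $\fr$ given by
\[ R:=\{g\in G_\C\colon\Xi g=\Xi\},\qquad\fr:=\mathbf L(R)\cap i\,\mathbf L(R). \]
We first show that the non-compact directions of a reductive subgroup of $R\cap G_1$ belong to $\fr$. This allows us to pass to a compact dual group, which has a fixed point in $[\Xi]$. From now on $d$ is the boundary distance of $\Xi$.

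\subsection{Hyperbolic symmetries extend to complex flows}

\begin{lem}\label{lem:null}
If $z\exp(\C u)\subseteq\Xi$ for one $z\in\Xi$, then $u\in\fr$. Moreover, $\fr\ne\g_\C$.
\end{lem}

\begin{proof}
By \eqref{eq:logconv} and Theorem~\ref{thm:crown}(b), the relation $d(z,u)=\infty$ propagates to all points of $\Xi$. Hence $\exp(\C u)\subseteq R$. If $\fr=\g_\C$, then $\Xi=G_\C$, which contradicts the eigenvalue bound in Theorem~\ref{thm:crown}(b).
\end{proof}

\begin{prop}\label{prop:axis}
Let $\ell\in R\cap G_1$ be such that $\Ad(\ell)$ is semisimple, and let $e^{\ad x}$, with $x\in\g$ hyperbolic, be its hyperbolic Jordan component. Then $x\in\fr$.
\end{prop}

\begin{proof}
Write $\Ad(\ell)=ke^{\ad x}$, where $k$ is elliptic and fixes $x$. We use a hermitian norm invariant under $k$ and $e^{i\R\ad x}$. Fix $z\in\Xi$ and $\eps>0$ with $zN_\eps\subseteq\Xi$, and put $N^s:=\exp(-sx)N_\eps\exp(sx)$.

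\nin{\bf Step 1:} There exist $a\in\g$ and $c\in\Xi$ such that $\gamma(s):=\exp(isa)c$ satisfies
\begin{equation}\label{eq:room}
\gamma(s)N^s\subseteq\Xi\quad\text{for all}\quad s\in\R.
\end{equation}
Let $\gamma_n(s)=\exp(isa_n)c_n$, $|s|\le n$, represent the geodesic in $[\Xi]$ from $[z\ell^{-n}]$ to $[z\ell^n]$. For $|u|=1$, the function
\[ \zeta=s+it\ \mapsto\ -\log d\big(\exp(i\zeta a_n)c_n,e^{-\zeta\ad x}u\big)=-\log d\big(\gamma_n(s),e^{-s\ad x}e^{-it\ad x}u\big) \]
is subharmonic and bounded above on the strip $|s|\le n$. For $s=\pm n$ it equals
\[ -\log d(z,k^{\pm n}e^{-it\ad x}u)\le-\log\eps, \]
because $\ell\in R$. By the Phragm\'en--Lindel\"of principle this bound holds on the whole strip. Thus $[\gamma_n(s)]\in Y(N^s)$ for $|s|\le n$. These sets are compact, so that $[\gamma_n(0)]$ and $[\gamma_n(1)]$ converge in $[\Xi]$ along a subsequence. For suitable representatives we obtain $c_n\to c$, and then $a_n\to a$ by Theorem~\ref{thm:crown}(b). The limit satisfies \eqref{eq:room}.

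\nin{\bf Step 2:} $b:=\Ad(c)x$ has the form $a'+ia$, where $a'\in\g$ is hyperbolic, $a$ is elliptic and $[a,a']=0$.

Since $\gamma$ stays in $\Xi$ for all times, Theorem~\ref{thm:crown}(b) shows that $\ad a$ has imaginary spectrum. By \eqref{eq:room} and Theorem~\ref{thm:crown}(c), the classes of
\[ w(s):=\gamma(s)\exp(-sx)c^{-1}=\exp(isa)\exp(-sb) \]
stay in a compact subset of $Y$. As $\bar w^{-1}w$ depends only on $[w]$, the function
\[ s\mapsto\Ad\big(\overline{w(s)}^{-1}w(s)\big)=e^{s\ad\bar b}e^{2is\ad a}e^{-s\ad b} \]
is bounded on $\R$. Its entries are exponential polynomials with real exponents, so that it is constant. Hence $e^{2is\ad a}=e^{-s\ad\bar b}e^{s\ad b}$. The terms of first and second order in $s$ give $2ia=b-\bar b$ and $[b,\bar b]=0$. As $\ad b$ and $\ad\bar b$ are diagonalizable with real spectrum, the claim follows with $a':=(b+\bar b)/2$.

\nin{\bf Step 3:} $a'=0$. Let $y\in\g_\lambda(a')$ with $\lambda\ne0$, and let $E\subseteq\g_\lambda(a')$ be the closure of $e^{\R\ad a}y$, which is compact. The open set
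\[ \mathcal T:=\{(\zeta,\omega)\in\C^2\colon\exp(\omega y')\exp(\zeta a)c\in\Xi\ \text{ for all }y'\in E\} \]
is pseudoconvex by (B1). It is a tube, because $G_1\Xi=\Xi$ and $e^{\R\ad a}E=E$. Since $\gamma(s)\exp(-sx)=\exp(-sa')c$, the inclusion \eqref{eq:room} says that
\[ \exp\big(e^{-s\ad a'}\Ad(c)u\big)\gamma(s)\in\Xi\quad\text{for}\quad|u|<\eps. \]
So the base of $\mathcal T$ contains $\{(s,t)\in\R^2\colon|t|<\eps'e^{-\lambda s}\}$ for some $\eps'>0$. This set is connected with convex hull $\R^2$, and (B2) gives $\mathcal T=\C^2$. Thus $\exp(\C y)c\subseteq\Xi$, and $\Ad(c)^{-1}y\in\fr$ by Lemma~\ref{lem:null}. If $a'\ne0$, these elements $y$ generate the simple Lie algebra $\g$, which contradicts $\fr\ne\g_\C$.

We conclude that $c\exp(\C x)=\exp(\C a)c\subseteq\Xi$, so that $x\in\fr$.
\end{proof}

\subsection{Reductive groups of symmetries}

For a Cartan decomposition $G_1=K_1\exp\fp$, we put $K_R:=K_1\cap R$ and $\fp_R:=\fp\cap\fr$.

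\begin{prop}\label{prop:red}
If $L_1\subseteq R\cap G_1$ is a reductive subgroup, then $L_1\subseteq K_R\exp(\fp_R)$ for a suitable Cartan decomposition.
\end{prop}

\begin{proof}
The Zariski closure $Z$ of $\Ad(L_1)$ in $\Aut(\g)$ is a reductive real algebraic group. By \cite{Mo55} it is invariant under a Cartan involution $\theta$. Its Lie algebra $\fm\subseteq\g$ is a direct sum $\fc\oplus\fa\oplus\fs$ of $Z$-invariant ideals, where $\fc\subseteq\fk$, $\fa\subseteq\fp$ is central, and $\fs$ is the sum of the non-compact simple ideals. The intersection $\Lambda$ of $\Ad(L_1)$ with the identity component $Z_e$ has finite index in $\Ad(L_1)$.

The subspace $\fm_0:=\fr\cap(\fa\oplus\fs)$ is invariant under $L_1$, hence under $Z$, so that it is an ideal of $\fm$. By Proposition~\ref{prop:axis}, the hyperbolic components of all semisimple elements of $\Lambda$ lie in $e^{\ad\fm_0}$. The image of $\Lambda$ in $\Inn(\fs)$ is Zariski dense. By \cite{BL93,Pr94} it contains an $\R$-regular element, that is, a semisimple element whose hyperbolic component lies in an open Weyl chamber. Its preimages in $\Lambda$ are semisimple. Hence $\fm_0$ projects non-trivially to each simple ideal of $\fs$, and therefore $\fm_0=\fa_0\oplus\fs$ with $\fa_0\subseteq\fa$.

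The orbit $Z.\theta$ in the space of Cartan involutions is the product of $\fa$ and the Riemannian symmetric space of $\fs$. On its quotient $\fa/\fa_0$ by the normal subgroup generated by $e^{\ad\fm_0}$, the group $Z$ acts by affine maps, and $Z_e$ acts by translations. The semisimple elements of $\Lambda$ act trivially. They generate $\Lambda$, because they contain a Zariski open dense subset of $\Lambda$. So $L_1$ acts through a finite group and has a fixed point. Replacing $\theta$ by a point of $Z.\theta$ above it, we obtain $L_1.\theta\subseteq e^{\ad(\fm_0\cap\fp)}.\theta$. Each $\ell\in L_1$ is thus of the form $k\exp x$ with $k\in K_1$ and $x\in\fp_R$, and then $k=\ell\exp(-x)\in R$.
\end{proof}

\subsection{The Fixed Point Theorem}

For an Euler element $h\in\g$, we consider the antiholomorphic involution $\iota$ of $G_\C$ and its fixed point $z_0$, given by
\[ \iota(z):=\exp(\pi ih)\bar z,\qquad z_0:=\exp(\pi ih/2). \]
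We have $\iota(gzg')=\tau_h(g)\iota(z)\overline{g'}$ for $g\in G_1$ and $g'\in G_\C$. In particular $\iota$ acts on $Y$, and it maps geodesics to geodesics.

\begin{thm}[Fixed Point Theorem]\label{thm:fix}
Let $\Xi$ be a crown with $z_0\in\Xi=\iota(\Xi)$. Then every reductive subgroup $L_1\subseteq R\cap G_1$ has a fixed point in $M_h$.
\end{thm}

\begin{proof}
{\bf Step 1:} Choose a Cartan decomposition as in Proposition~\ref{prop:red}, and let $S$ be the closed subgroup generated by $K_R$ and $\exp(i\fp_R)$. Then $\bar S=S\subseteq R\cap G_u$. So $\iota$ and the right translations by $S$ generate a compact group $\Sigma$ of transformations of $[\Xi]$ preserving geodesics. For a norm invariant under $G_u$ and conjugation, and for small $\eps$, the compact set $Y(N_\eps)$ is non-empty and $\Sigma$-invariant. It is geodesically convex by \eqref{eq:logconv}. The average over $\Sigma$ of the function from Theorem~\ref{thm:crown}(e) has a unique minimum $y\in Y(N_\eps)$, and this point is fixed by $\Sigma$.

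\nin{\bf Step 2:} The map $Q\colon Y\to G_\C$, $Q([z]):=z^{-1}\bar z$, satisfies
\[ \overline{Q}=Q^{-1},\qquad Q\circ\iota=\exp(-2\pi ih)Q^{-1},\qquad Q([zg])=g^{-1}Q([z])\bar g. \]
The geodesic $(y_s)_{0\le s\le1}$ in $[\Xi]$ from $[z_0]$ to $y$ is unique, hence pointwise fixed by $\iota$. Thus $\Ad(Q(y_s))$ is a continuous family of involutions of $\g$, and $Q(y_0)=\exp(-\pi ih)$. Nearby involutions $\tau,\tau'$ are conjugate under $(\tau'\tau)^{1/2}$, and the center of $G_\C$ is discrete. It follows that all $Q(y_s)$ are conjugate under $G_1$. Hence
\[ Q(y)=\exp(-\pi ih')\quad\text{for some}\quad h'\in\Inn(\g)h. \]
Since $y$ is fixed by $S$, we have $Q(y)\bar g\,Q(y)^{-1}=g$ for $g\in S$. Therefore $\tau_{h'}=-\mathbf 1$ on $\fp_R$, and $K_R$ commutes with $Q(y)$. By (E1), each $k\in K_R$ maps $h'$ to $\pm h'$. The negative sign would give $Q(y)^2=e$, which (E2) excludes. So $K_R$ fixes $h'$.

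\nin{\bf Step 3:} The group generated by $\Ad(S)$, $\tau_{h'}$ and complex conjugation is a compact group of automorphisms of the real Lie algebra $\g_\C$. It therefore commutes with a Cartan involution $\Theta$ of $\g_\C$. Then $\theta':=\Theta|_\g$ is a Cartan involution of $\g$ which commutes with $\Ad(K_R)$ and $\tau_{h'}$. As $\Theta$ is antilinear and fixes $i\fp_R$ pointwise, $\theta'=-\mathbf 1$ on $\fp_R$. Since $h'$ is hyperbolic, (E1) gives $\theta'(h')=-h'$. Thus $\Ad(L_1)\subseteq\Ad(K_R)e^{\ad\fp_R}$ is contained in the group $H$ defined by the pair $(h',\theta')$. The assertion follows from (E3).
\end{proof}

\section{The connection between nets and ncc spaces}\label{sec:6}

We now attach a crown to each point of a space carrying a net, and derive our main result, Theorem~\ref{thm:main}.

\subsection{The crown of a region}

We keep the setting of Section~\ref{sec:4} and let $\sH$ be an $h$-net for $U$ on $M$. A non-empty open subset $\cO\subseteq M$ is called {\it small} if $\overline\cO$ is a compact subset of some $gW$. For such a set, let $\Gamma_\cO$ be the cone of positive linear combinations of elements of
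\[ A_\cO:=\{\Ad(g)h\colon\overline\cO\subseteq gW\}. \]
It is open in $\g$ by Lemma~\ref{lem:open}.

Let $\cB_\cO$ be the complex Banach space of bounded real linear maps $\sH(\cO)\to\cH$. We write $\cE_\cO$ for the set of germs of $\cB_\cO$-valued holomorphic maps $F$ on $G_\C$ with $F(\eta(g)z)=U(g)F(z)$ for $g$ near $e$. This condition is equivalent to
\begin{equation}\label{eq:ode}
\frac{d}{ds}\Big|_{s=0}\la\xi,F(\exp(sx)z)v\ra=-\la\dU(x)\xi,F(z)v\ra\quad\text{for }x\in\g,\ \xi\in\cH^\infty,\ v\in\sH(\cO).
\end{equation}
It persists under analytic continuation, so that the components of $\cE_\cO$ are domains of existence, hence pseudoconvex by (B1). The group $G$ acts continuously on each component by $(g.F)(z)=U(g)F(\eta(g)^{-1}z)$. A germ in $\cE_\cO$ is determined by its base point $z$ and its value $T$, and we denote it by $(z,T)$. The values that occur are the {\it analytic} operators, i.e., those with range in $\cH^\infty$ for which there is a constant $C$ with
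\begin{equation}\label{eq:analytic}
\|\dU(u_1)\cdots\dU(u_n)T\|\le C^{n+1}n!\,|u_1|\cdots|u_n|\quad\text{for all }n\text{ and }u_j\in\g.
\end{equation}

\begin{lem}\label{lem:tip}
For small $\cO$, there is a component $D_\cO$ of $\cE_\cO$ such that, for each $x\in\Gamma_\cO$ and all sufficiently small $s>0$, the pair
\[ p_x(s):=\big(\exp(isx),e^{is\partial U(x)}|_{\sH(\cO)}\big) \]
is defined and lies in $D_\cO$. This component is a $U$-domain.
\end{lem}

\begin{proof}
Let $h_1,\dots,h_k\in A_\cO$ span $\g$, where $h_j=\Ad(g_j)h$ and $\overline\cO\subseteq g_jW$. Put
\[ \psi(t):=\exp(t_1h_1)\cdots\exp(t_kh_k). \]
There is a $\delta>0$ such that $\exp(t_{j+1}h_{j+1})\cdots\exp(t_kh_k)\cO\subseteq g_jW$ for all $j$ and $t\in[-\delta,\delta]^k$. By (S1), for $v\in\sH(\cO)$, the map $t\mapsto U(\psi(t))v$ extends in each variable separately to $\overline{\cS_\pi}$, with the bound $\|v\|$. The Flat Tube Theorem (B3) yields a bounded holomorphic map
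\[ \Phi\colon P:=\{t\in\C^k\colon|t_j|<\delta',\ \Im t_j>0\}\to\cB_\cO \]
with the strong boundary values $U(\psi(t))|_{\sH(\cO)}$. For small $\delta'$, the holomorphic extension $\psi\colon P\to G_\C$ is a submersion, i.e., the elements $u_j(t):=\partial_j\psi(t)\cdot\psi(t)^{-1}$ span $\g_\C$. For $\xi\in\cH^\infty$, the holomorphic identities
\[ \partial_j\la\xi,\Phi(t)v\ra=-\la\dU(\overline{u_j(t)})\xi,\Phi(t)v\ra \]
hold for the boundary values, hence on $P$. They show that locally $\Phi=F\circ\psi$, where $F$ satisfies \eqref{eq:ode}. So $t\mapsto(\psi(t),\Phi(t))$ maps the connected set $P$ into one component of $\cE_\cO$.

Let $x=\sum_jc_jh_j$ with all $c_j>0$. There is a real analytic curve $t(s)$ in $\R^k$ with $t(0)=0$, $t'(0)=(c_j)$ and $\psi(t(s))=\exp(sx)$. Its complexification maps a small upper half-disc into $P$. On this half-disc, $\Phi(t(\zeta))v$ is a holomorphic extension of $s\mapsto U(\exp sx)v$. Hence $\Phi(t(is))v=e^{is\partial U(x)}v$ for small $s>0$. Any two points of the open cone $\Gamma_\cO$ are strictly positive combinations of one spanning family $h_1,\dots,h_k$, so that the component does not depend on $x$.

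It remains to verify the density condition. Let $F\colon D_\cO\to\cB_\cO$ be the evaluation map. The maps $F(\cdot)v$, $v\in\sH(\cO)$, and their iterated derivatives along left invariant holomorphic vector fields are equivariant. If $\xi$ is orthogonal to all their values at one point, then $\la\xi,F(\cdot)v\ra$ vanishes identically. Evaluating at $p_x(s)$ and letting $s\to0$ gives $\xi\perp\sH(\cO)$, so that $\xi=0$ by (RS).
\end{proof}

\begin{lem}\label{lem:net}
The sets $\Xi_\cO:=\pr(D_\cO)$, for small $\cO$, have the following properties:
\begin{itemize}
\item[\rm(a)] $\Xi_\cO\subseteq\Xi_{\cO'}$ for $\cO'\subseteq\cO$.
\item[\rm(b)] $\Xi_{g\cO}=\Xi_\cO\,\eta(g)^{-1}$ for $g\in G$.
\item[\rm(c)] If $\overline\cO\subseteq W$, then $z_0\in\Xi_\cO=\iota(\Xi_\cO)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Since $\Gamma_\cO\subseteq\Gamma_{\cO'}$, restriction to $\sH(\cO')$ maps $D_\cO$ into $D_{\cO'}$.

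\nin(b) The map $(z,T)\mapsto(\eta(g)z\eta(g)^{-1},U(g)TU(g)^{-1})$ takes $D_\cO$ onto $D_{g\cO}$, and $\Xi_\cO$ is left $G_1$-invariant.

\nin(c) Put $T_s:=e^{is\partial U(h)}|_{\sH(\cO)}$ for $0\le s\le\pi$, and $J:=J_\sV$. For small $r>0$, the operator $T_r$ is analytic by Lemma~\ref{lem:tip}. So is $T_{\pi-r}=JT_r$, by Theorem~\ref{thm:euler}. Let $X=\dU(u_1)\cdots\dU(u_n)$, where the $u_j$ are eigenvectors of $\ad h$ whose eigenvalues add up to $l$. For $\xi\in\cH^\infty$ and $v\in\sH(\cO)$, consider the holomorphic function
\[ \zeta\mapsto e^{l\zeta}\la X^*\xi,e^{\zeta\partial U(h)}v\ra \]
on $\cS_\pi$. It grows at most exponentially. For $\zeta=t+is$ with $s\in\{r,\pi-r\}$, its modulus is $|\la\xi,U(\exp th)XT_sv\ra|$. The Phragm\'en--Lindel\"of principle gives
\[ |\la X^*\xi,T_sv\ra|\le\|\xi\|\,\|v\|\max(\|XT_r\|,\|XT_{\pi-r}\|)\quad\text{for}\quad r\le s\le\pi-r. \]
As $\dU(u)^*=-\partial U(u)$ for $u\in\g$, it follows that $T_sv$ is smooth and that $T_s$ satisfies \eqref{eq:analytic}. Thus $(p_h(s))_{0<s<\pi}$ is a path in $D_\cO$, and $z_0\in\Xi_\cO$. Finally, $F\mapsto JF\circ\iota$ defines a homeomorphism $(z,T)\mapsto(\iota(z),JT)$ of $\cE_\cO$. It fixes $p_h(\pi/2)$, hence preserves $D_\cO$.
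\end{proof}

\subsection{Universality of ncc spaces}

\begin{thm}[Universality of ncc spaces]\label{thm:main}
Let $G$ be a connected simple Lie group, $L\subseteq G$ a closed subgroup, and $U$ a unitary representation of $G$ with $C_U=\{0\}$.
\begin{itemize}
\item[\rm(a)] If $G/L$ carries an $h$-net for $U$, then $h$ is an Euler element and every reductive subgroup of $G$ contained in $L$ has a fixed point in $M_h$.
\item[\rm(b)] Suppose that $G$ is centerfree, $h$ is an Euler element, $U$ is antiunitary and $L$ is reductive. Then $G/L$ carries an $h$-net for $U$ if and only if there is a $G$-equivariant map $G/L\to M_h$.
\end{itemize}
\end{thm}

\begin{proof}
(a) By Theorem~\ref{thm:euler}, $h$ is an Euler element. We may assume that $G$ is simply connected and, after conjugating $L$, that $L$ is the stabilizer of a point $m\in W$. Let $\Xi$ be the union of the sets $\Xi_\cO$ over all small $\cO\ni m$. It does not change if we only use those with $\overline\cO\subseteq W$. By Lemmas~\ref{lem:tip} and~\ref{lem:net}, $\Xi$ is a crown with $z_0\in\Xi=\iota(\Xi)$ and $\Xi\,\eta(L)=\Xi$. Now Theorem~\ref{thm:fix} applies.

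\nin(b) An equivariant map $G/L\to M_h$ is the same as a fixed point of $L$. So the condition is necessary by (a). It is sufficient by Theorem~\ref{thm:fno} and Remark~\ref{rem:pull}.
\end{proof}

\begin{cor}\label{cor:dim}
If $L$ is reductive and $G/L$ carries an $h$-net with $C_U=\{0\}$, then $\dim G/L\ge\dim M_h$, with equality only for the coverings of $M_h$.
\end{cor}

\begin{exs}\label{ex:main}
In (a) to (c), $\g$ is not hermitian, so that $C_U=\{0\}$ holds automatically.

\nin(a) For $G=\SO_{1,d}(\R)_e$, $d\ge3$, and reductive $L$, the space $G/L$ carries a net if and only if it fibers over de Sitter space, i.e., if $L$ fixes a non-zero spacelike vector.

\nin(b) Let $G=\PSL_n(\R)$, $n\ge3$, and let the Euler element $h$ have eigenspaces of dimensions $p$ and $q$ on $\R^n$. For reductive $L$, the space $G/L$ carries an $h$-net if and only if $L$ preserves a quadratic form of signature $(p,q)$.

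\nin(c) If $G$ is simple and not hermitian, and $\Gamma\subseteq G$ is discrete and Zariski dense, then $G/\Gamma$ carries no net. Invariant causal structures exist on $G$, but for $G/\Gamma$ the obstruction follows at once from Theorem~\ref{thm:main}(a), since $H$ is not Zariski dense.

\nin(d) Anti-de Sitter space of dimension $d\ge4$ carries nets for positive energy representations of the simple group $\SO_{2,d-1}(\R)_e$ (\cite{NO21}). As $d<2(d-1)=\dim M_h$, Corollary~\ref{cor:dim} fails without the assumption $C_U=\{0\}$.
\end{exs}

\section{Independence of the representation}\label{sec:7}

In this section $\g$ is simple, $G=\Inn(\g)$ and $h$ is an Euler element. For a subset $A\subseteq G$ and an antiunitary representation $U$, we put
\[ \sV_A(U):=\bigcap_{g\in A}U(g)\sV(U)\qquad\text{and}\qquad f_{w,v}(x):=\la w,U(x)v\ra. \]
We transfer cyclicity from one representation to another by integrating against products of matrix coefficients.

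\subsection{The algebra of KMS functions}

Let $\cA$ be the real algebra of those bounded continuous functions $f\colon G\to\C$ which have the following property. For $x\in G$ and $g\in A$, the function $t\mapsto f(x\exp(th)g^{-1})$ has a bounded continuous extension to $\overline{\cS_\pi}$, holomorphic on $\cS_\pi$, whose value at $t+\pi i$ is $\overline{f(\tau_h(x)\exp(th)g^{-1})}$.

\begin{lem}\label{lem:kms}
Let $U$ be antiunitary and $w\in\cH$ with $Jw=w$.
\begin{itemize}
\item[\rm(a)] If $v\in\sV_A(U)$, then $f_{w,v}\in\cA$.
\item[\rm(b)] If $f\in\cA\cap L^1(G)$, then $v:=\int_Gf(x)U(x^{-1})w\,dx\in\sV_A(U)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) follows from (S1), applied to $U(g^{-1})v$.

\nin(b) For $g\in A$, let $F(x,\zeta)$ be the extension of $f(x\exp(th)g^{-1})$. It is the Poisson integral of its boundary values, and these are bounded continuous functions of $t$ with values in $L^1(G)$. So $\zeta\mapsto F(\cdot,\zeta)\in L^1(G)$ is continuous on $\overline{\cS_\pi}$, and it is holomorphic on $\cS_\pi$ by the theorems of Fubini and Morera. As $G$ is unimodular, $\int_GF(x,\zeta)U(x^{-1})w\,dx$ extends $t\mapsto U(\exp th)U(g^{-1})v$. Its value at $\pi i$ is
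\[ \int_G\overline{f(\tau_h(x)g^{-1})}\,U(x^{-1})w\,dx=JU(g^{-1})v. \]
Hence $U(g^{-1})v\in\sV(U)$.
\end{proof}

\subsection{Approximate identities}

\begin{lem}\label{lem:lp}
An antiunitary representation with $C_U=\{0\}$ has a $J$-invariant subrepresentation with trivial positive cone in which, for some integer $n$,
\begin{equation}\label{eq:lp}
\|f_{w,v}\|_{L^n(G)}\le n\|w\|\|v\|\quad\text{for all }v,w.
\end{equation}
\end{lem}

\begin{proof}
By Cowling's theorem \cite{Co79}, for each non-trivial irreducible unitary representation of $G$ there is a $p<\infty$ such that all its matrix coefficients lie in $L^p(G)$. By the Closed Graph Theorem it satisfies \eqref{eq:lp} for large $n$. The subsets of the unitary dual defined by \eqref{eq:lp} increase with $n$, are closed by Fatou's Lemma, and are invariant under complex conjugation and $\tau_h$. The corresponding central projections define $J$-invariant subrepresentations $U_n$, which satisfy \eqref{eq:lp} by Minkowski's inequality. Their union is dense in the orthogonal complement of the fixed vectors. So the closed cones $C_{U_n}$ decrease to $\{0\}$, and by compactness of the unit sphere of $\g$ one of them is trivial.
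\end{proof}

\begin{lem}\label{lem:clt}
Suppose that $C_U=\{0\}$ and that \eqref{eq:lp} holds. Then there is a finite convex combination $\phi=\sum_jc_jf_{v_j,v_j}$, with unit vectors $v_j$, such that the functions $\phi_k:=\phi^k/\int_G\phi^k$, for large $k$, form a bounded approximate identity of $L^1(G)$.
\end{lem}

\begin{proof}
As $C_U=\{0\}$, the origin is an interior point of $\conv\{\mu_v\colon0\ne v\in\cH^\infty\}$. Hence every finite set of smooth unit vectors can be enlarged to a family $(v_j)$ with $\sum_jc_j\mu_{v_j}=0$, where $c_j>0$ and $\sum_jc_j=1$. The corresponding function $\phi$ is uniformly continuous and in $L^n(G)$, so that it vanishes at infinity. Thus $\{|\phi|=1\}$ is compact. It is the group of those elements acting by a scalar on the span of the $v_j$. We choose the family so that this compact Lie group is minimal. Then it acts by scalars on $\cH$, and it is trivial because $G$ is simple. It follows that
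\[ \phi(\exp x)=1-\tfrac12\beta(x)+O(|x|^3),\quad\text{where}\quad\beta(x)=\sum_jc_j\|\dU(x)v_j\|^2 \]
is positive definite. The integral of $|\phi|^k$ over the complement of any $e$-neighborhood decays exponentially in $k$. Substituting $x/\sqrt k$ for $x$, we see that $k^{\dim G/2}\int_G\phi^k$ and $k^{\dim G/2}\int_G|\phi|^k$ both converge to $\int_\g e^{-\beta(x)/2}\,dx>0$. This implies the assertion.
\end{proof}

\begin{thm}[Independence Theorem]\label{thm:indep}
Let $U$ and $U'$ be non-trivial antiunitary representations of $G$, and assume that $C_U=\{0\}$.
\begin{itemize}
\item[\rm(a)] If $A\subseteq G$ and $\sV_A(U)$ is cyclic, then $\sV_A(U')$ is cyclic.
\item[\rm(b)] If a homogeneous space of $G$ carries an $h$-net for $U$, then it carries an $h$-net for $U'$ with the same wedge region.
\end{itemize}
\end{thm}

\begin{proof}
(a) Projections commuting with $U(G)$ and $J$ preserve $\sV_A(U)$. By Lemma~\ref{lem:lp} we may therefore assume that $U$ satisfies \eqref{eq:lp}. The complex spans of $\sV_A(U)$ and of $\Fix(J)$ are dense in $\cH$. Hence Lemma~\ref{lem:kms}(a) and H\"older's inequality show that every product of at least $n$ matrix coefficients of $U$ lies in the closed complex span of $\cA\cap L^1(G)$ in $L^1(G)$. So do the functions $\phi_k$ from Lemma~\ref{lem:clt}. For $w\in\Fix(J')$, Lemma~\ref{lem:kms}(b) now shows that
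\[ w=\lim_{k\to\infty}\int_G\phi_k(x)U'(x^{-1})w\,dx \]
lies in the closure of $\sV_A(U')+i\sV_A(U')$.

\nin(b) By Theorem~\ref{thm:euler} we may replace $J$ by $J_{\sH(W)}$, so that $\sH(W)=\sV(U)$. Put $A(\cO):=\{g\colon\cO\subseteq gW\}$. For $\cO\neq\emptyset$, the space $\sV_{A(\cO)}(U)\supseteq\sH(\cO)$ is cyclic. By (a), the net $\sH'(\cO):=\sV_{A(\cO)}(U')$ satisfies (RS), and it clearly satisfies (Iso) and (Cov). Finally, $\sH'(W)\subseteq\sV(U')$ is cyclic and invariant under $U'(\exp\R h)$, so that (S2) gives equality.
\end{proof}

\section{Perspectives and open problems}\label{sec:8}

We close with three questions that our results leave open.

\begin{prob}
Does Theorem~\ref{thm:main}(b) hold for non-reductive $L$? By Theorem~\ref{thm:indep} the answer does not depend on $U$. Theorem~\ref{thm:main}(a) controls all reductive subgroups of $L$, but not the unipotent radical of its Zariski closure.
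\end{prob}

\begin{prob}
Theorem~\ref{thm:indep} singles out a class of subsets $A\subseteq G$ which depends only on the pair $(\g,h)$. It contains all $A$ for which the wedge regions $gW\subseteq M_h$, $g\in A$, contain a common non-empty open set. Is it larger, and how can it be described geometrically?
\end{prob}

\begin{prob}
For positive energy representations, Theorem~\ref{thm:causal} still applies, but the compactness arguments of Section~\ref{sec:4} break down. Do compactly causal symmetric spaces and causal flag manifolds have a universal property in this case?
\end{prob}

\appendix

\section{Two estimates for analytic vectors}\label{app:A}

Here $\g$ is semisimple and $U$ has discrete kernel. For Euler elements, a bound of the following kind is due to Belti\c t\u a and Neeb \cite[Thm.~7.8]{BN24}.

\begin{lem}\label{lem:A1}
If the analytic vectors in the domain of $e^{i\partial U(x)}$ are dense in $\cH$, then $|\Re\lambda|<\pi$ for all eigenvalues $\lambda$ of $\ad x$.
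\end{lem}

\begin{proof}
The spectrum of $\ad x$ is symmetric. Let $\alpha$ be its largest real part, and assume that $\alpha>0$. Choose a minimal $\ad x$-invariant subspace of $\g$ belonging to an eigenvalue with real part $\alpha$. It is abelian because $2\alpha>\alpha$, and it has a scalar product invariant under $e^{-\alpha t}e^{t\ad x}$. For an orthonormal basis $(u_j)$, the operator $B:=(-\sum_j\partial U(u_j)^2)^{1/2}$ is non-zero and satisfies $U(\exp tx)BU(\exp tx)^{-1}=e^{\alpha t}B$. By the Stone--von Neumann Theorem, $\ker(B)^\perp$ is a multiple of $L^2(\R)$, on which $B$ is multiplication by $e^{\alpha r}$ and $U(\exp tx)$ is translation by $t$.

Some analytic vector in the domain of $e^{i\partial U(x)}$ has a non-zero component $\psi\in L^2(\R)$. This function is a boundary value from the Hardy space $H^2$ of a strip of width $1$, so that
\[ \int_\R\frac{\log|\psi(r)|}{\cosh(\pi r)}\,dr>-\infty. \]
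Analyticity gives $\exp(\delta e^{\alpha r})\psi(r)\in L^2(\R)$ for some $\delta>0$. Together these imply that $e^{\alpha r}/\cosh(\pi r)$ is integrable, i.e., $\alpha<\pi$.
\end{proof}

\begin{lem}\label{lem:A2}
Let $0\ne u\in\g_\C$ be such that $b:=[u,\bar u]$ satisfies $[b,u]=2u$. Suppose that the series $\sum_n\zeta^n\dU(u)^nw/n!$ has radius of convergence $>1$ for a dense set of smooth vectors $w$. Then $-ib\in C_U$.
\end{lem}

\begin{proof}
We restrict $U$ to the three-dimensional subgroup whose complexified Lie algebra is spanned by $u,\bar u,b$. On its smooth vectors, put $E:=\dU(u)$, $B:=\dU(b)$ and $P:=EE^*$, where $E^*=-\dU(\bar u)$. Then $E^*E=P+B$ and $BE=E(B+2)$, and induction gives
\[ (E^*)^nE^n=\prod_{j=0}^{n-1}\big(P+(j+1)(B+j)\big). \]
The Casimir operator $4P+2B-B^2$ is essentially selfadjoint and commutes with the group. So $P$ and $B$ have a joint spectral measure, whose bounded spectral subspaces consist of smooth vectors. Both $P$ and the above product are non-negative on its support. For $\lambda>0$ we thus obtain
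\[ \|E^nw\|^2\ge\lambda\,n!\,(n-1)!\,\|1_{[\lambda,\infty)}(B)w\|^2. \]
The hypothesis forces $1_{[\lambda,\infty)}(B)=0$. Hence $B\le0$, which means that $-ib\in C_U$.
\end{proof}

\section{Some facts from complex analysis}\label{app:B}

For a Riemann domain $\pr\colon D\to G_\C$, $p\in D$ and $u\in\g_\C$, let $d(p,u)\in(0,\infty]$ be the supremum of all $r$ for which the disc $\pr(p)\exp(\zeta u)$, $|\zeta|<r$, lifts to $D$ through $p$. We use the following classical results; see \cite{Ho90,JP00} for (B1) and (B2), and \cite{Ep66} for (B3).
\begin{itemize}
\item[(B1)] The domain of existence of a holomorphic germ with values in a Banach space satisfies the continuity principle, i.e., it is pseudoconvex. If $D$ is pseudoconvex, then $-\log d$ is plurisubharmonic on $D\times\g_\C$. An open set with a pseudoconvex covering is pseudoconvex. So are directed unions and open intersections of pseudoconvex open sets, and their preimages under holomorphic maps $\C^n\to G_\C$.
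\item[(B2)] (Bochner's Tube Theorem) The components of a pseudoconvex tube in $\C^n$ are convex.
\item[(B3)] (Flat Tube Theorem of Malgrange and Zerner) Let $f\colon[-\delta,\delta]^k\to\cH$. Suppose that, for each $j$, it has a continuous extension, bounded by $C$ and holomorphic in $t_j$, to the set where $t_j$ lies in the closed upper half-disc of radius $\delta$ and the other variables lie in $[-\delta,\delta]$. Then $f$ extends to a holomorphic map on $\{|t_j|<\delta',\ \Im t_j>0\}$, bounded by $C$ and continuous up to the boundary, where $\delta'>0$ depends only on $\delta$ and $k$. This local form follows from the usual one by mapping the half-disc conformally onto a strip.
\end{itemize}

\end{document}
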